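\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Xh}{\emph{Xheal}}
\newcommand{\Mh}{\emph{MergeHeal}}

\title{Localized Self-healing using Expanders:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit self-healing in a network whose nodes are inserted and deleted by an adversary. The main theorem of Pandurangan and Trehan on their algorithm \Xh{} asserts that local repairs made of expanders control four quantities at once: degree, stretch, edge expansion and spectral gap. We show that the expansion bound is false as published. It fails for every algorithm that, like \Xh, keeps the graph simple and adds edges only between nodes that have lost a neighbor.

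We then prove all four bounds, with parallel edges counted, for a simplified algorithm with a single repair rule. The proof needs no induction over time and no distinction between kinds of repair, and it gives more than was claimed: edge expansion never decreases, and the spectral gap decreases by at most a constant factor. If parallel edges are collapsed, the published degree, stretch and spectral bounds still hold, and the loss in expansion is within a constant factor of that forced by the counterexample.
\end{abstract}

\section{Introduction}

Large networks lose nodes all the time. When the topology can be changed, as in a peer-to-peer overlay, the survivors can answer each loss by adding a few edges. The difficulty is that such repairs are local, while the properties worth protecting, such as short distances and the absence of bottlenecks, are global. A tree on the neighbors of a deleted node keeps degrees and distances small, but it creates a bottleneck. Pandurangan and Trehan~\cite{PT} proposed to use an expander instead.

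Their algorithm \Xh{} maintains primary and secondary expander ``clouds'', linked by bridge nodes that are chosen, shared and released as the attack goes on. Its analysis follows these operations one deletion at a time. In this paper we arrange that the healed graph can be described directly from the set of deleted nodes. Each guarantee then becomes a comparison between two fixed graphs and takes a few lines.

\medskip
\noindent{\bf Our Model:}
We use the model of~\cite{PT}, recalled in Section~\ref{sec:model}, except that repairs may create parallel edges. Let $G$ be the healed graph and $n$ its number of nodes. Let $G'$ be the graph that the insertions alone would have produced, and let $d_{\min},d_{\max}$ be its minimum and maximum degrees. We write $h$ for edge expansion and $\lambda$ for the spectral gap.

\medskip
\noindent{\bf Our Results:}
The main theorem of~\cite{PT} (Theorem~2 there\footnote{All statements and numbers refer to the arXiv version. We have not checked the text of the journal version.}) asserts that, for constants $\kappa$ and $\alpha\ge1$ and all nodes $u,v$ of $G$:
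\begin{itemize}
\item[(X1)] $\deg_G(v)\le\kappa\deg_{G'}(v)$;
\item[(X2)] $\dist_G(u,v)\le O(\log n)\,\dist_{G'}(u,v)$;
\item[(X3)] $h(G)\ge\min(\alpha,h(G'))$;
\item[(X4)] $\lambda(G)\ge\min\Bigl(\Omega\bigl(\frac{\lambda(G')^2d_{\min}}{\kappa^2d_{\max}^2}\bigr),\ \Omega\bigl(\frac{1}{\kappa^2d_{\max}^2}\bigr)\Bigr)$.
\end{itemize}
We do not prove this for \Xh{} as published, because for that algorithm it is false: an adversary can force $h(G)\le 2/n$ while $h(G')\ge1$ (Theorem~\ref{th:lower}). We make two changes. First, clouds are always merged when a common node is deleted, which does away with secondary clouds and bridge nodes. Second, a node enters a cloud once for each edge it has lost, and the resulting parallel edges are kept.

For this algorithm, \Mh, Theorem~\ref{th:main} gives (X1), (X2) and the following stronger forms of (X3) and (X4):
\[
h(G)\ge h(G'),\qquad \lambda(G)\ge\lambda(G')/\kappa^2 .
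\]
Only (X3) depends on counting parallel edges (Corollary~\ref{cor:simple}). The proof assumes the same two facts as~\cite{PT}, namely the existence of bounded-degree expanders and the Cheeger inequality. Secondary clouds were introduced in~\cite{PT} to save messages, so we check in Section~\ref{sec:distributed} that repairs remain cheap without them.

\medskip
\noindent{\bf Related Work:}
Healing by expander clouds is the idea of~\cite{PT}, where merging appears as a last resort. Keeping one structure for each connected set of deleted nodes, with one virtual node for each lost edge, is the design of the \emph{Forgiving Graph} of Hayes, Saia and Trehan~\cite{HST}, whose structures are trees. \Mh{} combines the two. Das Sarma and Trehan~\cite{DT} give a variant of \Xh{} that never drops an original edge; it has the same primary and secondary clouds, and Theorem~\ref{th:lower} applies to it too. We know of no earlier correction or different proof of the theorem of~\cite{PT}.

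Pandurangan, Robinson and Trehan~\cite{PRT} and Dinitz, Schapira and Valadarsky~\cite{DSV} maintain a single expander on the whole network, in the first case by letting real nodes simulate the vertices of a virtual expander. They replace the given topology, whereas the problem here is to repair an arbitrary one where it was damaged.

Our two main arguments are familiar in other settings. Rounding an expander cloud to its majority value is the degree-reduction argument of Papadimitriou and Yannakakis~\cite{PY}. Comparing a function with its averages over clouds is the usual way to analyze zig-zag and replacement products~\cite{RVW}.

\subsection{Preliminaries}

Graphs are undirected and loopless. Parallel edges count with multiplicity in degrees, cuts and sums.

\medskip
\noindent{\bf Edge Expansion:}
For a set $S$ of nodes of a graph $H$, let $\overline S$ be its complement and $\partial_HS$ the set of edges between $S$ and $\overline S$. The edge expansion $h(H)$ is the minimum of $|\partial_HS|/\min(|S|,|\overline S|)$ over nonempty proper subsets $S$.

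\medskip
\noindent{\bf Cheeger constant and spectral gap:}
The Cheeger constant $\phi(H)$ is defined like $h(H)$, with the size of each side replaced by the sum of its degrees. The spectral gap $\lambda(H)\in[0,2]$ is the second smallest eigenvalue of the normalized Laplacian, and is $0$ if $H$ is disconnected. For a real function $f$ on the nodes, put
\[
\En_H(f)=\sum_{uv\in E(H)}(f(u)-f(v))^2,\qquad
\Var_H(f)=\min_{c\in\mathbb R}\sum_v\deg_H(v)\,(f(v)-c)^2 .
\]
For connected $H$, the gap $\lambda(H)$ is the largest number such that $\En_H(f)\ge\lambda(H)\Var_H(f)$ for all $f$~\cite{Chung}.

\begin{theorem}[Cheeger inequality~\cite{Chung}]
\label{th:cheeger}
If $H$ is connected and has at least two nodes, then $\lambda(H)\ge\phi(H)^2/2$.
\end{theorem}

\noindent{\bf Expanders:}
Fix a constant $k$ and, for each $m\ge1$, a regular graph $X_m$ on $\{1,\dots,m\}$ of degree at most $k$ such that
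\begin{equation}
\label{eq:exp}
|\partial_{X_m}A|\ge\min(|A|,\,m-|A|)\qquad\text{for all }A\subseteq\{1,\dots,m\}.
\end{equation}
The cliques and expanders assumed in~\cite{PT} qualify, and Theorem~\ref{th:dsv} below gives an explicit family. Set $\kappa=2k$.

We use two standard consequences of~\eqref{eq:exp}. First, $X_m$ has diameter $O(\log m)$. Indeed, a ball with at most $m/2$ vertices grows by a factor of at least $1+1/k$ when its radius increases by one, and any two balls with more than $m/2$ vertices meet. Second, every function $g$ on $X_m$ with mean $\bar g$ satisfies
\begin{equation}
\label{eq:poincare}
\sum_{i=1}^m(g(i)-\bar g)^2\le\kappa\,\En_{X_m}(g).
\end{equation}
This is trivial for $m=1$. Otherwise let $r\le k$ be the degree. Then $\phi(X_m)\ge1/r$, so $\lambda(X_m)\ge1/(2r^2)$ by Theorem~\ref{th:cheeger}, while $\Var_{X_m}(g)$ is $r$ times the left side of~\eqref{eq:poincare}.

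\section{Node Insert, Delete, and Network Repair Model}
\label{sec:model}

The network starts as a connected simple graph $G_0$. At each step $t$ the adversary deletes a node, or inserts one and joins it to any set of current nodes. After a deletion the algorithm may add and drop edges. The result is $G_t$. The simple graph $G'_t$ consists of $G_0$ and everything the adversary has inserted, with nothing removed. Each of its nodes is either \emph{live} (present in $G_t$) or \emph{deleted}.

The remaining assumptions, also from~\cite{PT}, matter only in Section~\ref{sec:distributed}. Communication is synchronous, message size is unbounded, and a repair ends before the next attack. A node may contact any node whose address it knows, and it is given the addresses of its neighbors' neighbors. The adversary sees the topology, but neither the messages nor the random choices.

\section{The algorithm}
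\label{sec:algorithm}

A \emph{hole} is a connected component of the subgraph of $G'_t$ induced by the deleted nodes. Every edge of $G'_t$ is then of exactly one of three kinds:
\begin{itemize}
\item a \emph{black} edge, which joins two live nodes;
\item an edge inside a hole;
\item a \emph{port} of a hole $K$, which joins $K$ to a live node, called the \emph{owner} of the port.
\end{itemize}
The owners of the ports of $K$ are its \emph{members}. The \emph{cloud} of $K$ consists of two expanders from the family $(X_m)$, with vertices assigned in any order:
\begin{itemize}
\item The \emph{port expander} has one vertex for each port of $K$. Each of its edges is installed between the owners of its two ports, and is omitted if they have the same owner.
\item The \emph{member expander} has one vertex for each member of $K$.
\end{itemize}
A hole without ports has an empty cloud. The member expander is needed because the number of ports may be far larger than the $n$ of~(X2).

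\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm} \Mh.

\smallskip
\emph{When a node is inserted:} do nothing.

\smallskip
\emph{When a node $v$ is deleted:} let $K_1,\dots,K_j$ ($j\ge0$) be the holes of which $v$ was a member. Replace their clouds by the cloud of $K=\{v\}\cup K_1\cup\dots\cup K_j$. The ports of $K$ are the former black edges of $v$ and those ports of $K_1,\dots,K_j$ that $v$ did not own.
\end{minipage}}
\end{center}

An insertion changes no hole and no port. A deletion fuses $v$ with the holes adjacent to it and leaves the other holes and their ports as they were. So at all times:
\begin{equation}
\label{eq:inv}
\text{\emph{the edge set of $G_t$ is the disjoint union of the black edges and the clouds of the holes.}}
\end{equation}
The proof of the main theorem uses nothing else about the algorithm.

\section{Analysis of \Mh}
\label{sec:analysis}

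Fix $t$. Write $G=G_t$ and $G'=G'_t$, with node sets $V\subseteq V'$, and assume $n=|V|\ge2$.

\begin{theorem}
\label{th:main}
The graph $G$ maintained by \Mh{} satisfies:
\begin{enumerate}
\item $\deg_G(v)\le\kappa\deg_{G'}(v)$ for all $v\in V$;
\item $\dist_G(u,v)\le O(\log n)\,\dist_{G'}(u,v)$ for all $u,v\in V$;
\item $h(G)\ge h(G')$;
\item $\lambda(G)\ge\lambda(G')/\kappa^2$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are (X1) and (X2), and part 3 gives (X3) for every $\alpha$. Part 4 gives (X4), since $\lambda(G')\le2$ and $d_{\min}\le d_{\max}$ imply
\begin{equation}
\label{eq:compare}
\lambda(G')\ \ge\ \frac{\lambda(G')}{d_{\max}}\ \ge\ \frac{\lambda(G')^2d_{\min}}{2d_{\max}^2}.
\end{equation}

\begin{corollary}
\label{cor:simple}
Let $\widehat G$ be the simple graph obtained from $G$ by collapsing parallel edges. Then
\[
h(\widehat G)\ge\frac{h(G')}{\kappa\,d_{\max}},\qquad
\lambda(\widehat G)\ge\frac{\lambda(G')}{\kappa^3d_{\max}},
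\]
and $\widehat G$ satisfies {\rm(X1)}, {\rm(X2)} and {\rm(X4)}. If $G'$ is a bounded-degree expander, so are $G$ and $\widehat G$.
\end{corollary}

\begin{proof}
Collapsing preserves distances and does not increase degrees, hence does not increase $\Var$. By part 1 an edge has multiplicity at most $\kappa d_{\max}$, so cuts and $\En$ shrink by at most this factor. Parts 3 and 4 now give the two bounds, and (X4) follows from~\eqref{eq:compare} because $\kappa$ is a constant.
\end{proof}

The next four lemmas prove Theorem~\ref{th:main}.

\subsection{Expansion, Degree and Stretch}

\begin{lemma}
\label{lem:expansion}
$h(G)\ge h(G')$.
\end{lemma}

\begin{proof}
Take a cut $(S,V\setminus S)$ of $G$. Extend it to a cut $(S',V'\setminus S')$ of $G'$ by putting each hole, whole, on the side that owns more of its ports, with ties broken arbitrarily.

The same black edges cross both cuts, and no edge inside a hole crosses. Suppose that a hole has $m$ ports, $a$ of them owned by nodes of $S$. Exactly $\min(a,m-a)$ of these ports cross the cut in $G'$. By~\eqref{eq:exp}, at least that many edges of its port expander cross the cut in $G$. Summing over the holes and using~\eqref{eq:inv},
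\[
|\partial_GS|\ \ge\ |\partial_{G'}S'|\ \ge\ h(G')\min(|S'|,|V'\setminus S'|)\ \ge\ h(G')\min(|S|,|V\setminus S|).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:degree}
$\deg_G(v)\le\kappa\deg_{G'}(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $v$ have $b$ black edges and own $q$ ports, so that $\deg_{G'}(v)=b+q$. It plays $q$ vertices of port expanders and at most $q$ vertices of member expanders. Hence $\deg_G(v)\le b+2kq\le\kappa(b+q)$.
\end{proof}

\begin{lemma}
\label{lem:stretch}
$\dist_G(u,v)\le O(\log n)\,\dist_{G'}(u,v)$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
List in order the live nodes on a shortest $u$--$v$ path of $G'$. Two consecutive ones are either joined by a black edge or separated by a run of deleted nodes. Such a run lies in one hole, of which both nodes are members. Its member expander has at most $n$ vertices, so it joins them by a path of length $O(\log n)$.
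\end{proof}

\subsection{Spectral Analysis}

We repeat the proof of Lemma~\ref{lem:expansion} with the mean in place of the majority.

\begin{lemma}
\label{lem:spectral}
$\lambda(G)\ge\lambda(G')/\kappa^2$.
\end{lemma}

\begin{proof}
We may assume that $G'$ is connected. Then every hole has a port, and $G$ is connected by Lemma~\ref{lem:stretch}. Given $f\colon V\to\mathbb R$, let $g$ assign to each port the value of $f$ at its owner. Extend $f$ to $F\colon V'\to\mathbb R$ by giving all nodes of a hole the mean of $g$ over the ports of that hole.

Black edges contribute equally to $\En_{G'}(F)$ and $\En_G(f)$, and edges inside holes contribute nothing. By~\eqref{eq:poincare}, the ports of a hole contribute to $\En_{G'}(F)$ at most $\kappa$ times what its port expander contributes to $\En_G(f)$; the omitted edges do not matter, since $g$ is equal at their two ends. So $\En_{G'}(F)\le\kappa\,\En_G(f)$. Lemma~\ref{lem:degree}, applied term by term for each $c$, gives $\Var_G(f)\le\kappa\Var_{G'}(F)$. Therefore
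\[
\En_G(f)\ \ge\ \frac{\En_{G'}(F)}{\kappa}\ \ge\ \frac{\lambda(G')}{\kappa}\Var_{G'}(F)\ \ge\ \frac{\lambda(G')}{\kappa^2}\Var_G(f).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{Why a Correction Is Needed}

Call a healing algorithm \emph{confined} if every edge it adds joins two nodes that each have a deleted neighbor in $G'_t$. \Mh{} is confined. So is \Xh, by induction: it builds every cloud on black neighbors of the deleted node and nodes of earlier clouds. Moreover, \Xh{} keeps the graph simple, by recoloring an existing edge instead of doubling it~\cite[Section~3, Case~1]{PT}.

\begin{theorem}
\label{th:lower}
For every even $n\ge4$ there are a graph $G'=G_0$ with $h(G')\ge1$ and a sequence of deletions leaving $n$ nodes, after which every confined algorithm that keeps the graph simple has $h(G)\le2/n\le3/d_{\max}$.
\end{theorem}

\begin{proof}
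Take two stars with $n/2$ nodes each and centers $a$ and $b$. Add $n$ \emph{middle} nodes, each adjacent to $a$ and $b$ only. Here $d_{\max}<3n/2$. A cut that separates $a$ from $b$ has at least $n$ edges, and its smaller side has at most $n$ nodes. In any other cut, each node on the side without $a$ and $b$ has an edge to one of them. So $h(G')\ge1$.

Delete the middle nodes. Only $a$ and $b$ have lost neighbors, so the only edge that can join the two stars is $ab$. Hence $h(G)\le2/n$.
\end{proof}

Thus (X3) fails for \Xh, and the factor $d_{\max}$ in the expansion bound of Corollary~\ref{cor:simple} is unavoidable. In this example every repair of \Xh{} asks for the clique on $\{a,b\}$, and all but the first find it already present. The cut then loses an edge and gains none. This is not accounted for in the clique case of the proof of~\cite[Lemma~1]{PT}, on which Lemma~2 there relies.

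Allowing parallel edges is not by itself enough to repair \Xh. Add to the example a node $c$ adjacent to $a$ and to all middle nodes; the same argument gives $h(G')\ge1$. Deleting the middle nodes creates $n$ primary clouds on $\{a,b,c\}$. Now delete $c$. Only two free nodes remain, so Case~2.1 of \Xh{} combines all the clouds into one clique on $\{a,b\}$, and again $h(G)\le2/n$. This is why our clouds are built on ports.

\section{Distributed Implementation of \Mh: Time and Message Complexity Analysis}
\label{sec:distributed}

This section is not needed for Theorem~\ref{th:main}. It uses expanders that can be resized cheaply.

\begin{theorem}[Dinitz, Schapira and Valadarsky~\cite{DSV}]
\label{th:dsv}
For every even $k\ge6$ there are explicit $k$-regular multigraphs $X_m$ on $\{1,\dots,m\}$, for all $m\ge k/2+1$, such that $h(X_m)\ge k/3-O(\sqrt{k\log^3k})$ and $X_m$, $X_{m+1}$ differ in at most $5k/2$ edges. The first of them is the clique with every edge doubled.
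\end{theorem}

Take $k$ large enough for~\eqref{eq:exp}, and use doubled cliques for $m\le k/2$. Store each expander as a list whose $i$th entry plays vertex $i$. An entry is added by appending it, and removed by moving the last entry into its place. Either operation changes $O(\kappa)$ edges.

\begin{theorem}
\Mh{} can be implemented in $O(1)$ rounds per deletion. Over $p\ge2$ deletions $v_1,\dots,v_p$, the expected amortized number of messages is $O(\kappa A(p)\log p)$, where $A(p)=\frac1p\sum_i\deg_{G'}(v_i)$.
\end{theorem}

The bounds stated in~\cite[Theorem~5]{PT} are $O(\log n)$ rounds and $O(\kappa A(p)\log n)$ messages. Our logarithm is of $p\le|V'|$, not of the current size $n$. As in~\cite{PT}, we do not charge for keeping the addresses of neighbors' neighbors up to date. The proof combines the hidden random leaders of~\cite{PT} with the classical union-by-weight rule.

\begin{proof}
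Each node draws an independent uniform rank in $[0,1]$. The \emph{leaders} of a cloud are its two members of lowest rank, or its only member, and all members know them. The leaders store the cloud's \emph{record}: its name, its two lists, its members' ranks and a weight. Ranks never affect the topology, so we may regard the attack as fixed independently of them.

When $v$ is deleted, each neighbor reports to the neighbor of least ID, the \emph{coordinator}. The report gives the sender's rank, its edges to $v$, and the names and leaders of the clouds containing those edges. Member expanders are connected, so every cloud of $v$ with another member is reported, and it has a surviving leader. The other clouds of $v$ have no ports left and are ignored.

The coordinator fetches the reported records and keeps the heaviest, or starts an empty one if there is none. It removes the entries of $v$ and appends the missing ports and members of the new hole. It sets the weight to one plus the sum of the fetched weights. It then sends the record to the leaders and notifies every node whose edges, cloud or leaders have changed. All this takes $O(1)$ rounds.

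Suppose that $q$ ports are appended. Every surviving member of a discarded cloud owns one of them. So, by Lemma~\ref{lem:degree} and the cost of list operations, the step uses $O(\kappa(\deg_{G'}(v)+q))$ messages, apart from announcing new leaders to the old members of the kept cloud. Let $U$ consist of $v$ and the members of the new hole. The announcement takes at most $|U|$ messages. It is needed only if $v$ or an appended member has one of the two lowest ranks in $U$, which has probability at most $2(q+1)/|U|$. Its expected cost is thus at most $2(q+1)$.

Finally, at most $\sum_i\deg_{G'}(v_i)$ ports are ever created. A port is appended when it is created, and afterwards only when the weight of its cloud at least doubles. That weight never decreases and lies between $1$ and $p$. So each port is appended at most $1+\log_2p$ times, and summing over the deletions gives the bound.
\end{proof}

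\section{Conclusion}

With one cloud for each connected set of deleted nodes, the four guarantees proposed in~\cite{PT} follow from a direct comparison of the healed graph with $G'$. A cut extends to the deleted nodes by majority, and a function extends to them by averaging.

For confined algorithms, the exact expansion bound requires parallel edges. In a simple graph it can be had trivially by overlaying one expander on all live nodes, but that gives up locality. We leave open whether an algorithm that reaches only a bounded distance beyond the damage can achieve (X1)--(X4) in a simple graph.

\end{document}
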